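\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Degrees of freedom of stealthy ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A configuration of $N$ points in a $d$-dimensional periodic box is called stealthy if its Fourier transform vanishes at all nonzero wave vectors in a ball. If the ball contains about $2\chi dN$ wave vectors, a count of equations predicts $d(1-2\chi)$ degrees of freedom per particle for $\chi<1/2$, and none for $\chi>1/2$. We prove, for large primes $N$, that there are at least this many degrees of freedom, in every dimension and for every $\chi<1/2$. We also show that the second half of the prediction is false for $4\le d\le 9$ and for all large $d$. In all these cases we obtain infinite stealthy configurations that are ergodic and have infinite entropy.
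\end{abstract}

\section{Introduction}

Point configurations that do not scatter waves of long wavelength are called \emph{stealthy}. Lattices are the obvious examples. Numerical experiments have revealed large families of further ones \cite{UST,BST}, which are used in the design of optical materials \cite{FTS}. An overview is given in \cite{Torquato}. In dimension two and higher, the accepted description of these families rests on simulations and on counting equations.

Let $B\subset\R^d$ be the closed unit ball and $V_d$ its volume. We write $L^*$ for the dual of a lattice $L$. Fix a number $\chi>0$ and a lattice $L_0\subset\R^d$ of covolume one, which describes the shape of the box, and put
\begin{equation}\label{eq:rho}
\rho:=\frac{V_d}{2d\chi},\qquad L_N:=(N/\rho)^{1/d}L_0 .
\end{equation}
Thus $N$ points in the torus $\R^d/L_N$ have density $\rho$. The set of \emph{stealthy ground states} is the real algebraic set
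\[
\cG_N:=\Big\{x\in(\R^d/L_N)^N \;\Big|\; \sum_{j=1}^N e^{2\pi i\,k\cdot x_j}=0\ \text{ for all } k\in L_N^*\cap B,\ k\ne0\Big\}.
\]
Its elements minimize the energy of every pair potential whose Fourier transform is nonnegative and supported in $B$. The equations for $k$ and $-k$ are equivalent. If $M_N$ denotes the number of pairs $\pm k$, then $M_N/(dN)\to\chi$ as $N\to\infty$, so $\chi$ is the usual stealthiness parameter.

There are $dN$ unknowns and $2M_N$ real equations. This count is the basis of the ensemble theory of Torquato, Zhang and Stillinger \cite{TZS}, according to which $\cG_N$ has dimension $d(1-2\chi)$ per particle for $\chi<1/2$, and the dimension per particle collapses to zero at $\chi=1/2$. Over the real numbers, however, counting equations does not even give a lower bound: one equation may define a single point. The implicit function theorem does not help near $\chi=1/2$ either, because for $d\ge 2$ the equations degenerate at the lattice solutions (Remark~\ref{rem:ift}).

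Are the predicted degrees of freedom really there? Our first theorem shows that they are, in the whole predicted range. We put
\[
\theta_d(\chi):=\liminf_{N\to\infty,\ N\text{ prime}}\ \frac{\dim\cG_N}{N}.
\]
All results hold for every choice of $L_0$.

\begin{thm}\label{thm:main}
Let $d\ge1$ and $0<\chi<1/2$. For every sufficiently large prime $N$,
\[
\dim\cG_N\ \ge\ dN-2M_N .
\]
In particular, $\theta_d(\chi)\ge d(1-2\chi)$.
\end{thm}

The collapse at $\chi=1/2$, on the other hand, does not take place in general.

\begin{thm}\label{thm:beyond}
Suppose that $4\le d\le 9$ or that $d$ is sufficiently large. Then there is $\chi_d>1/2$ such that
\[
\theta_d(\chi)\ \ge\ 1-\frac{\chi}{\chi_d}\qquad\text{for all } 0<\chi<\chi_d .
\]
One can take
\[
\begin{array}{c|cccccc}
d&4&5&6&7&8&9\\ \hline
\chi_d&0.525&0.526&0.609&0.779&1.014&1.466
\end{array}
\]
and, for large $d$, $\chi_d=c\,d/\sqrt{\log d}$ with an absolute constant $c>0$.
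\end{thm}

So in these dimensions the formula $\max\{0,d(1-2\chi)\}$ is wrong on a whole interval around $\chi=1/2$.

A set of large dimension can be very thin, and then nothing of it need remain visible as $N\to\infty$. The next theorem shows that the degeneracy survives in infinite volume. We call a family $(p_x)$ of points in $\R^d$ \emph{stealthy of density $\rho$} if
\begin{equation}\label{eq:stealthy}
\sum_x\varphi(p_x)=\rho\int_{\R^d}\varphi
\end{equation}
for every Schwartz function $\varphi$ whose Fourier transform $\widehat\varphi(k)=\int\varphi(y)e^{-2\pi i k\cdot y}\,dy$ is supported in $B$.

\begin{thm}\label{thm:entropy}
Let $d$ and $\chi$ be as in Theorem~\ref{thm:main} or as in Theorem~\ref{thm:beyond}. Then there is a lattice $\Lambda\subset\R^d$ with the following property. For every $\delta>0$ there is a stationary ergodic random field $u\colon\Lambda\to\R^d$ of infinite Kolmogorov--Sinai entropy such that, almost surely, $|u(x)|\le\delta$ for all $x$ and $(x+u(x))_{x\in\Lambda}$ is stealthy of density $\rho$.
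\end{thm}

After a uniformly random translation this is a stationary ergodic point process whose structure factor vanishes in the open unit ball. For small $\delta$ its points are uniformly separated.

\begin{rem}
Our bounds on the dimension are lower bounds, and the proofs need $N$ to be prime. We do not decide whether $\theta_d(\chi)=\max\{0,d(1-2\chi)\}$ for $d=2,3$. Moreover, the configurations we construct stay close to a lattice and keep Bragg peaks outside $B$. The further prediction of \cite{TZS} that typical ground states are amorphous for $\chi<1/2$ is not addressed here.
\end{rem}

\subsection{Relation to prior work}

The equations defining $\cG_N$ were studied for $d=1$ by Fan, Percus, Stillinger and Stillinger \cite{FPSS}. In that case Newton's identities turn them into linear conditions on the polynomial whose roots are the points. Kolountzakis and Lev \cite{KL} constructed non-periodic stealthy perturbations of $\Z$ by an implicit function method that goes back to Kargaev. Kurasov and Sarnak \cite{KS} obtained quasi-periodic sets with a spectral gap from stable polynomials.

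In higher dimensions, S\"ut\H{o} \cite{Suto} showed that lattices with a sufficiently sparse dual, and unions of such lattices, are ground states. Zhang, Stillinger and Torquato \cite{ZST} observed that stealthy configurations of lower dimension can be stacked. Sliding rigid layers gives only $o(N)$ degrees of freedom. Stacking flexible one-dimensional configurations over a lattice gives a positive number per particle for $\chi<\pi/8\approx0.39$ if $d=2$, and for $\chi$ up to about $0.40$ if $d=3$. The cases $5\le d\le9$ of Theorem~\ref{thm:beyond} come from evaluating this kind of stacking over root lattices. The cases $d=4$ and $d\to\infty$ use the new method. Ghosh and Lebowitz \cite{GL} proved that a stealthy process is determined inside any bounded set by its restriction to the complement. By Theorem~\ref{thm:entropy}, this rigidity is compatible with infinite entropy for all $\chi<1/2$.

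Our argument replaces regularity by symmetry. A lattice with $N$ points in the box has a cyclic group of $N$ translations. If the lattice is stealthy, every equation transforms under a \emph{nontrivial} character of this group. For prime $N$ a theorem of Borsuk--Ulam type then forces the solution set to be large, whatever the rank of the Jacobian is. Bounds of this kind originate with Yang \cite{Yang} and Bourgin \cite{Bourgin}, and we use the index as presented by Matou\v{s}ek \cite{Matousek}. The index of sets of periodic points was studied, for other purposes, by Tsukamoto, Tsutaya and Yoshinaga \cite{TTY}. To pass from the index to entropy we use a random grid, as Lindenstrauss and Weiss \cite{LW} do when comparing mean dimension with metric mean dimension. Our grid has to respect the group action, so we place it on the moduli of the Fourier coefficients.

\medskip

Section~\ref{se:prelim} collects the facts we need on the index, on lattices and on entropy. In Section~\ref{se:framework} we study the solution set near a fixed lattice and construct a probability distribution on it. The three theorems are derived in Section~\ref{se:proofs}.

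\section{Preliminaries}\label{se:prelim}

\subsection{The index of a group action}

Let $G$ be a group of prime order. We denote by $E_nG$ the join of $n+1$ copies of $G$. The \emph{index} $\ind X$ of a $G$-space $X$ is the least $n$ such that there is a continuous equivariant map $X\to E_nG$. We put $\ind\emptyset=-1$. If there is a continuous equivariant map $X\to Y$, then $\ind X\le\ind Y$. The following properties are standard.

\begin{lemma}\label{le:index}
Let $X$ be a compact metric $G$-space.
\begin{enumerate}
\item If $X$ is homeomorphic to the sphere $S^n$, then $\ind X\ge n$.
\item If the action is free, then $\ind X$ is at most the covering dimension of $X$.
\item If $A\subset X$ is closed and invariant, then $\ind X\le\ind A+\ind(X\setminus A)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Proposition 6.2.4]{Matousek}, an $(n-1)$-connected $G$-space has index at least $n$, and a free simplicial $G$-complex of dimension $n$ has index at most $n$. This gives (1).

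For (2), let $n=\dim X=\dim X/G$. Cover $X/G$ by finitely many evenly covered open sets, no $n+2$ of which have a common point. Their sheets form an invariant cover of $X$, whose nerve is a free complex of dimension at most $n$. A lifted partition of unity maps $X$ equivariantly to this nerve.

For (3), take equivariant maps $f\colon A\to E_aG$ and $g\colon X\setminus A\to E_bG$. The complex $E_aG$ is an equivariant neighborhood retract in the permutation representation spanned by its vertices. By Tietze's theorem and averaging over $G$, the map $f$ therefore extends equivariantly to an invariant open set $U\supset A$. Choose an invariant continuous $t\colon X\to[0,1]$ with support in $U$ and equal to $1$ near $A$. Then $tf\oplus(1-t)g$ maps $X$ to the join $E_aG*E_bG=E_{a+b+1}G$.
\end{proof}

\subsection{Lattices}

We write $\lambda(\Gamma)$ for the length of a shortest nonzero vector of a lattice $\Gamma\subset\R^n$. If $\lambda(\Gamma)=1$ and $\Gamma$ has covolume $a$, its sphere packing has density $2^{-n}V_n/a$. Hence the packing bounds of Ball \cite{Ball} and Klartag \cite{Klartag} imply the following.

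\begin{thm}\label{thm:packing}
There is an absolute constant $c_0>0$ such that for every $n\ge2$ some lattice $\Gamma\subset\R^n$ with $\lambda(\Gamma)=1$ has covolume at most $V_n/\max\{2(n-1),\,c_0n^2\}$.
\end{thm}

The next lemma fits a given lattice into the box.

\begin{lemma}\label{le:hecke}
Let $\Lambda\subset\R^d$ be a lattice of covolume $1/\rho$. There are matrices $A_N\in\mathrm{SL}_d(\R)$, tending to the identity as $N\to\infty$ through the primes, such that $A_N^{-1}L_N$ is a sublattice of index $N$ in $\Lambda$.
\end{lemma}

\begin{proof}
For $d=1$ take $A_N=1$. For $d\ge2$, the sublattices of prime index $N$ in $\Lambda$, scaled to covolume one, become equidistributed in the space of lattices of covolume one \cite{GM}. So every neighborhood of $L_0$ contains one of them once $N$ is large.
\end{proof}

\subsection{Entropy}\label{se:entropy}

Let $\nu$ be the law of a stationary random field $u$ on $\Lambda\cong\Z^d$ with values in a compact set, and let $\alpha$ be a finite Borel partition of that set. For finite $Q\subset\Lambda$ let $H_\nu(\alpha,Q)$ be the Shannon entropy of the tuple of cells containing the values $u(x)$, $x\in Q$. The limit
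\[
h(\nu,\alpha):=\lim_Q\frac{H_\nu(\alpha,Q)}{|Q|}
\]
along growing cubes exists. It is at most $\log|\alpha|$ and at most the Kolmogorov--Sinai entropy of $\nu$. Moreover, $h(\nu,\alpha)$ is the average of $h(\nu',\alpha)$ over the ergodic components $\nu'$ of $\nu$. See \cite{Keller} for these facts.

We will also use Shearer's inequality \cite{CGFS}: if every index of a finite family of random variables lies in at least $r$ of the sets $Q_1,\dots,Q_l$, then $r$ times the joint entropy is at most the sum of the entropies of the subfamilies indexed by the $Q_i$.

\section{Geometric framework}\label{se:framework}

Throughout this section we fix
\begin{itemize}
\item a lattice $\Lambda\subset\R^d$ and a sublattice $L$ whose index is an odd prime $N$,
\item a compact set $D=-D\subset\R^d$ with $\Lambda^*\cap D=\{0\}$,
\item a linear subspace $E\subset\R^d$ of dimension $e\ge1$.
\end{itemize}
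The points of $\Lambda$ will be moved in the directions of $E$.

\subsection{Displacement fields}

Put $G:=\Lambda/L$ and
\[
V:=\Big\{u\colon G\to E\;\Big|\;\sum_{x\in G}u(x)=0\Big\},\qquad \dim V=e(N-1).
\]
The group $G$ acts on $V$ by $(g.u)(x):=u(x-g)$. The action preserves the norms $\|u\|_\infty:=\max_x|u(x)|$ and $\|u\|_2:=(\sum_x|u(x)|^2)^{1/2}$. As $N$ is prime, a field that is fixed by some $g\ne0$ is constant, hence zero. So the action on $V\setminus\{0\}$ is free.

For $k\in L^*$ we define
\[
F_k(u):=\sum_{x\in G}e^{2\pi i\,k\cdot(x+u(x))}.
\]
Substituting $x+g$ for $x$ shows that
\begin{equation}\label{eq:equiv}
F_k(g.u)=e^{2\pi i\,k\cdot g}\,F_k(u).
\end{equation}
If $k\in D$ and $k\neq0$, then $k\notin\Lambda^*$, so the character in \eqref{eq:equiv} is nontrivial.

We have $F_{-k}=\overline{F_k}$. Furthermore, $F_k$ depends only on the class of $k$ modulo
\[
\Gamma:=\Lambda^*\cap E^\perp .
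\]
Let $w$ be the number of classes modulo $\Gamma$ that contain a nonzero element of $L^*\cap D$. None of them equals its own negative, because $2k\in\Lambda^*$ and $Nk\in\Lambda^*$ would imply $k\in\Lambda^*$. Choosing one $k$ from each pair of opposite classes gives a real analytic equivariant map
\[
F\colon V\to\C^{w/2},
\]
where $G$ acts freely on $\C^{w/2}\setminus\{0\}$.

\subsection{The solution set}

We define the \emph{solution set} and its \emph{expected dimension} by
\begin{align*}
\cZ&:=F^{-1}(0)=\{u\in V\mid F_k(u)=0\text{ for all }k\in L^*\cap D,\ k\ne0\},\\
m&:=e(N-1)-w .
\end{align*}

\begin{rem}\label{rem:ift}
The derivative of $F_k$ at $0$ is $u\mapsto2\pi i\,k\cdot\sum_x e^{2\pi ik\cdot x}u(x)$, and the vector $\sum_x e^{2\pi ik\cdot x}u(x)$ depends only on $k$ modulo $\Lambda^*$. So wave vectors that are congruent modulo $\Lambda^*$ and nearly parallel give nearly dependent equations. For $D=B$ and large boxes such pairs occur as soon as $\lambda(\Lambda^*)<2$. By comparing volumes, this holds for every lattice $\Lambda$ of density $\rho$ when $\chi>1/(2d)$.
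\end{rem}

\begin{lemma}\label{le:BY}
Let $S\subset V$ be a sphere of positive radius around $0$ for an invariant norm. Then $\ind(\cZ\cap S)\ge m-1$.
\end{lemma}

\begin{proof}
The map $F/\|F\|$ sends $S\setminus\cZ$ equivariantly to a free sphere of dimension $w-1$. By Lemma~\ref{le:index},
\[
\dim V-1\le\ind S\le\ind(\cZ\cap S)+(w-1)+1 .\qedhere
\]
\end{proof}

\begin{prop}\label{pr:dim}
If $m\ge1$, then $\cZ$ contains a submanifold of dimension $m$.
\end{prop}

\begin{proof}
Being a real analytic set, $\cZ$ is a countable union of analytic submanifolds. Suppose that all of them have dimension at most $m-1$. By Sard's theorem some $r>0$ is a regular value of $\|\cdot\|_2^2$ on each of them. The compact set $\cZ\cap\{\|u\|_2^2=r\}$ is then a countable union of manifolds of dimension at most $m-2$, so its covering dimension is at most $m-2$. The action on this set is free. By Lemma~\ref{le:index}(2) its index is at most $m-2$, which contradicts Lemma~\ref{le:BY}.
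\end{proof}

\subsection{A distribution on the solution set}

We now show that $\cZ$ is also large at a scale that does not depend on $N$.

\begin{prop}\label{pr:measure}
Let $\delta>0$ and $0<\varepsilon\le1$. Suppose that $\varepsilon N\ge2$ and that $q:=m/2-2\varepsilon N$ is positive. Put $\eta_0:=\varepsilon\delta/(6\sqrt d)$. Then there is a $G$-invariant probability measure $\nu$ on $\cZ_\delta:=\cZ\cap\{\|u\|_\infty=\delta\}$ such that
\begin{equation}\label{eq:smallball}
\nu\big\{u\;\big|\;\|u-v\|_2\le\eta\sqrt N\big\}\ \le\ 2^{dN}\,(\eta/\eta_0)^{q}
\end{equation}
for all $v\in V$ and $0<\eta\le\eta_0$.
\end{prop}

\begin{proof}
\emph{Step 1: discarding localized fields.}
Put $s:=\lceil\varepsilon N\rceil\le N$. Let $Y$ be the set of $u\in\cZ_\delta$ such that $|u(x)|\ge\delta/2$ for at least $s$ elements $x\in G$. It is closed and invariant.

For $u\in\cZ_\delta\setminus Y$, the weights $\max\{0,|u(x)|-\delta/2\}$ are not all zero, and at most $s-1$ of them are positive. Normalizing them gives an equivariant map to the $(s-2)$-skeleton of the simplex with vertex set $G$. The action on this skeleton is free, because a point fixed by some $g\neq0$ has all $N$ weights equal. Hence $\ind(\cZ_\delta\setminus Y)\le s-2$. Lemma~\ref{le:BY} and Lemma~\ref{le:index}(3) yield
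\begin{equation}\label{eq:indY}
\ind Y\ge m-s\ge0 .
\end{equation}

\emph{Step 2: Fourier coordinates.}
As $N$ is odd and $V$ has no nonzero fixed vector, $V$ is an orthogonal sum of invariant planes. So there is a linear isometry $u\mapsto(z_1(u),\dots,z_n(u))$ from $(V,\|\cdot\|_2)$ onto $\C^n$, where $n=e(N-1)/2\le dN/2$, such that $G$ multiplies each $z_j$ by a nontrivial character. Every $u\in Y$ satisfies $\|u\|_2^2\ge\varepsilon N\delta^2/4$, and therefore
\begin{equation}\label{eq:large}
\max_j|z_j(u)|\ge2h,\qquad\text{where } h:=\frac\delta2\sqrt{\frac{\varepsilon}{2d}} .
\end{equation}

\emph{Step 3: some solution lies on many walls.}
Fix $a\in[h,2h]^n$. We say that $u$ lies on the $j$-th wall if $|z_j(u)|\in\{a_j,a_j+h,a_j+2h,\dots\}$. Let $Y_i$ be the set of $u\in Y$ lying on at least $i$ walls. This set is closed and invariant. We claim that
\begin{equation}\label{eq:stratum}
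\ind(Y_i\setminus Y_{i+1})\le1 .
\end{equation}

For each $j$, divide $[0,\infty)$ into the following pieces: the interval $[0,a_j)$, the points $a_j+lh$ with $l\ge0$, and the open intervals between consecutive such points. The \emph{type} of $u$ is the list of the pieces containing $|z_1(u)|,\dots,|z_n(u)|$. It is invariant under $G$, and only finitely many types occur in $Y$.

The type is locally constant on $Y_i\setminus Y_{i+1}$. Indeed, near a point of this set, the $n-i$ coordinates that are not on walls stay in their pieces. So the other $i$ coordinates must stay on walls, and by continuity their moduli do not change.

By \eqref{eq:large}, for each type that occurs we can select a $j$ whose piece is not $[0,a_j)$. Then $z_j/|z_j|$ maps the points of this type equivariantly to a circle with a free action, and that circle maps equivariantly to $E_1G$. These maps together prove \eqref{eq:stratum}.

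Lemma~\ref{le:index}(3) now gives $\ind Y_i\le\ind Y_{i+1}+2$. If $J$ is the largest $i$ with $Y_i\ne\emptyset$, it follows that $\ind Y\le2J+1$. By \eqref{eq:indY} and $\varepsilon N\ge2$,
\[
J\ge\frac{m-s-1}2\ge\frac m2-\varepsilon N .
\]
So for every $a$ there is $u_a\in Y$ lying on at least $m/2-\varepsilon N$ walls. The pairs $(a,u)$ with this property form a compact set. Hence $u_a$ can be chosen as a Borel function of $a$.

\emph{Step 4: random walls.}
Choose $a$ uniformly in $[h,2h]^n$ and fix $v\in V$. Suppose that $\|u_a-v\|_2\le\eta\sqrt N$. Then $|z_j(u_a)-z_j(v)|>\eta/\sqrt\varepsilon$ holds for at most $\varepsilon N$ indices $j$. Consequently at least $q$ of the events
\[
\operatorname{dist}\big(|z_j(v)|,\ a_j+h\Z\big)\le\eta/\sqrt\varepsilon,\qquad 1\le j\le n,
\]
occur. These events are independent, and each has probability at most
\[
\frac{2\eta}{h\sqrt\varepsilon}=\frac{4\sqrt{2d}\,\eta}{\varepsilon\delta}\le\frac{\eta}{\eta_0}\le1 .
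\]
The probability that at least $q$ of them occur is at most $2^n(\eta/\eta_0)^q$. Thus the law of $u_a$ satisfies \eqref{eq:smallball}. Since $G$ acts by isometries, so does its average over $G$, which we take for $\nu$.
\end{proof}

\section{Proofs}\label{se:proofs}

We call $(\Lambda,E)$ an \emph{admissible pair} if $\Lambda\subset\R^d$ is a lattice whose dual has covolume $\rho$ and satisfies $\lambda(\Lambda^*)>1$, and $E\neq 0$ is a linear subspace of $\R^d$. As before, let $\Gamma=\Lambda^*\cap E^\perp$. We denote by $\vol(B/\Gamma)$ the volume of the image of $B$ in $\R^d/\Gamma$, and put
\begin{equation}\label{eq:theta}
\theta(\Lambda,E):=\dim E-\frac{\vol(B/\Gamma)}{\rho}.
\end{equation}
The theorems will follow from the next proposition by choosing suitable pairs.

\begin{prop}\label{pr:general}
Let $(\Lambda,E)$ be an admissible pair with $\theta:=\theta(\Lambda,E)>0$.
\begin{enumerate}
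\item We have $\theta_d(\chi)\ge\theta$. If $E=\R^d$, then $\dim\cG_N\ge dN-2M_N$ for all large primes $N$.
\item The lattice $\Lambda$ has the property stated in Theorem~\ref{thm:entropy}.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N$ be a large prime and $A_N$ as in Lemma~\ref{le:hecke}. We apply Section~\ref{se:framework} with $L:=A_N^{-1}L_N$. For (1) we take $D:=A_N^TB$, and for (2) we take $D:=B$. In both cases $D\subset(1+o(1))B$, so $\Lambda^*\cap D=\{0\}$ for large $N$.

We first estimate $m$. The lattice $L^*$ contains $\Gamma$ and has a fundamental cell of volume $\rho/N$ whose diameter tends to zero. Attach this cell to a representative in $D$ of each of the $w$ classes. The cells project injectively to disjoint subsets of $\R^d/\Gamma$, which lie in the image of $(1+o(1))B$. Hence $w\rho/N\le\vol(B/\Gamma)+o(1)$, that is,
\begin{equation}\label{eq:m}
m\ge(\theta-o(1))N .
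\end{equation}

(1) Label the $N$ particles by the elements of $G$ and consider the immersion
\[
\R^d\times V\to(\R^d/L_N)^N,\qquad(t,u)\mapsto\big(A_N(t+x+u(x))\big)_{x\in G}.
\]
The map $k\mapsto A_N^Tk$ is a bijection from $L_N^*\cap B$ to $L^*\cap D$. So the immersion sends $\R^d\times\cZ$ into $\cG_N$. Proposition~\ref{pr:dim} gives $\dim\cG_N\ge d+m$, and \eqref{eq:m} proves the first claim. If $E=\R^d$, then $\Gamma=0$ and $w=2M_N$, so that $d+m=dN-2M_N$.

(2) Let $\Omega$ be the set of all fields $u\colon\Lambda\to\delta B$ for which $(x+u(x))_{x\in\Lambda}$ is stealthy of density $\rho$. It is invariant under translations by $\Lambda$. By dominated convergence each condition \eqref{eq:stealthy} is closed in the product topology, so $\Omega$ is compact. If we regard $u\in V$ as an $L$-periodic field on $\Lambda$, Poisson summation gives
\[
\sum_{x\in\Lambda}\varphi(x+u(x))=\frac\rho N\sum_{k\in L^*}\widehat\varphi(k)\,F_k(u).
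\]
Since $F_0=N$, this shows that $\cZ_\delta\subset\Omega$.

Put $\varepsilon:=\min\{\theta,1\}/10$. By \eqref{eq:m} we have $q=m/2-2\varepsilon N\ge\theta N/4$ for large $N$. So Proposition~\ref{pr:measure} provides stationary probability measures $\nu_N$ on $\Omega$, with $\eta_0$ independent of $N$. After passing to a subsequence they converge weakly to a stationary measure $\nu$ on $\Omega$.

For every integer $i\ge\max\{2,1/\eta_0\}$, let $\alpha_i$ be the partition of $\delta B$ by a grid of cubes of diameter $1/i$. We shift the grid so that the faces of the cubes are null sets for the law of $u(0)$ under $\nu$. Note that $\log|\alpha_i|\le d\log i+O(1)$.

If two fields $u,v\in V$ take values in the same cell of $\alpha_i$ at every $x\in G$, then $\|u-v\|_2\le\sqrt N/i$. By \eqref{eq:smallball}, every pattern of cells on $G$ therefore has $\nu_N$-probability at most $2^{dN}(i\eta_0)^{-\theta N/4}$. The entropy of the pattern is thus at least $N\kappa_i$, where
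\[
\kappa_i:=\frac\theta4\log(i\eta_0)-d\log2 .
\]

Fix a cube $Q\subset\Lambda$. Since $\lambda(L)\to\infty$, it maps injectively to $G$ for large $N$. Its $N$ translates then cover every element of $G$ exactly $|Q|$ times. Shearer's inequality and the invariance of $\nu_N$ give $H_{\nu_N}(\alpha_i,Q)\ge\kappa_i|Q|$. By the choice of the grid, this inequality passes to the limit $\nu$. Hence $h(\nu,\alpha_i)\ge\kappa_i$.

Now let $\nu'$ run through the ergodic components of $\nu$. The functions $\nu'\mapsto h(\nu',\alpha_i)/\log i$ are uniformly bounded, so Fatou's lemma yields
\[
\mathbb E\,\limsup_{i\to\infty}\frac{h(\nu',\alpha_i)}{\log i}\ \ge\ \limsup_{i\to\infty}\frac{h(\nu,\alpha_i)}{\log i}\ \ge\ \frac\theta4 .
\]
So there is an ergodic measure $\nu'$ on $\Omega$ for which $h(\nu',\alpha_i)$ is unbounded. Its Kolmogorov--Sinai entropy is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
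Since $\chi<1/2$, we have $\rho>V_d/d$ by \eqref{eq:rho}. There is a lattice in $\R^d$ with shortest vector of length $1$ and covolume at most $V_d/d$. For $d=1$ this is $\Z$. For $d\ge2$ it is given by Theorem~\ref{thm:packing}, because $2(d-1)\ge d$. Dilate it to covolume $\rho$ and call the result $\Lambda^*$. Then $\lambda(\Lambda^*)>1$, so $(\Lambda,\R^d)$ is admissible, and
\[
\theta(\Lambda,\R^d)=d-\frac{V_d}\rho=d(1-2\chi)>0 .
\]
Now apply Proposition~\ref{pr:general}(1).
\end{proof}

For the second theorem we give up some directions of motion. In return, many of the equations become identical.

\begin{proof}[Proof of Theorem~\ref{thm:beyond}]
In each case we choose a lattice $\Gamma$ of full rank in $E^\perp$, of covolume $a$, and extend it to a lattice $\Lambda^*$ of covolume $\rho$ with $\Lambda^*\cap E^\perp=\Gamma$. The slice of $B$ over a point $\xi\in E$ is a ball of radius $(1-|\xi|^2)^{1/2}$ in $E^\perp$. With $n:=\dim E^\perp$ we obtain
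\begin{equation}\label{eq:slices}
\vol(B/\Gamma)\le\int_{\xi\in E,\ |\xi|\le1}\min\big\{a,\ V_n(1-|\xi|^2)^{n/2}\big\}\,d\xi .
\end{equation}
The assertion becomes weaker when $\chi_d$ is decreased, so we may round the values of $\chi_d$ down.

\emph{The case $d=4$.} Let $\dim E=2$ and let $\Gamma$ be a hexagonal lattice with $\lambda(\Gamma)$ slightly larger than $1$. Then $a$ is slightly larger than $\sqrt3/2$, and \eqref{eq:slices} gives
\[
\vol(B/\Gamma)\le\pi\int_0^1\min\{a,\pi\sigma\}\,d\sigma=\pi a-\frac{a^2}2 .
\]
As $\lambda(\Gamma)\to1$, the right hand side tends to $v:=(4\sqrt3\,\pi-3)/8$. Put
\[
\chi_4:=\frac{V_4}{4v}=\frac{\pi^2}{4\sqrt3\,\pi-3}=0.5259\ldots
\]
If $\chi<\chi_4$, then $\rho>v/2>1>a$. So $\Lambda^*:=\Gamma\oplus\sqrt{\rho/a}\,\Z^2$ defines an admissible pair. Proposition~\ref{pr:general}(1) gives, in the limit $\lambda(\Gamma)\to1$,
\[
\theta_4(\chi)\ge2-\frac v\rho=2\Big(1-\frac{\chi}{\chi_4}\Big).
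\]

\emph{The cases $5\le d\le9$.} Let $\dim E=1$. The root lattices $D_4$, $D_5$, $E_6$, $E_7$, $E_8$, scaled so that their shortest vectors have length $1$, have the covolumes \cite{CS}
\[
a_0=\frac12,\quad\frac{\sqrt2}4,\quad\frac{\sqrt3}8,\quad\frac18,\quad\frac1{16}.
\]
Put $\chi_d:=V_d/(4da_0)$. Rounded down, these are the values in the table. If $\chi<\chi_d$, then $\rho>2a_0$. Let $\Gamma$ be a slight dilation of the scaled root lattice, so that $\lambda(\Gamma)>1$ and $\rho>2a$. Then $\Lambda^*:=\Gamma\oplus(\rho/a)\Z$ defines an admissible pair, and $\vol(B/\Gamma)\le2a$ by \eqref{eq:slices}. Letting $a\to a_0$ we get $\theta_d(\chi)\ge1-2a_0/\rho=1-\chi/\chi_d$.

\emph{The case of large $d$.} Let $\dim E=1$, so that $n=d-1$. Put $\Theta:=c_0n^2/2$, which is at least $1$ for large $d$. By Theorem~\ref{thm:packing} and a dilation, there is a lattice $\Gamma\subset E^\perp$ with $\lambda(\Gamma)>1$ and covolume $a=V_n/\Theta$. Define $\xi_0>0$ by
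\[
\Theta\,e^{-n\xi_0^2/2}=\frac14,\qquad\text{that is,}\qquad n\xi_0^2=2\log(4\Theta)\ge1 .
\]
From \eqref{eq:slices} and the Gaussian tail bound we get
\[
\vol(B/\Gamma)\le a\int_\R\min\big\{1,\Theta e^{-n\xi^2/2}\big\}\,d\xi\le a\Big(2\xi_0+\frac1{2n\xi_0}\Big)\le3a\xi_0 .
\]

Put $\chi_d:=V_d/(6da\xi_0)$ and let $\chi<\chi_d$. Then $b:=\rho/a>3\xi_0$. Identify $\R^d$ with $E^\perp\times\R$, choose $y$ uniformly in $E^\perp/\Gamma$, and let
\[
\Lambda^*:=\Gamma+\Z\,(y,b).
\]
This lattice has covolume $\rho$. For $j\ge1$ the point $jy$ is again uniform in $E^\perp/\Gamma$. So the probability that the layer $\Gamma+j(y,b)$ meets $B$ is at most
\[
\Theta\,e^{-nj^2b^2/2}\le\Theta\,(4\Theta)^{-j^2}\le4^{-j}.
\]
These bounds add up to less than $1$, and the layers with $j<0$ are symmetric to those with $j>0$. Hence $\lambda(\Lambda^*)>1$ for some $y$. For the resulting admissible pair,
\[
\theta(\Lambda,E)\ge1-\frac{3a\xi_0}\rho=1-\frac\chi{\chi_d},
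\]
and Proposition~\ref{pr:general}(1) applies. Finally, $V_d/V_{d-1}\sim\sqrt{2\pi/d}$ implies
\[
\chi_d=\frac{\Theta}{6d\,\xi_0}\cdot\frac{V_d}{V_{d-1}}\ \ge\ \frac{c\,d}{\sqrt{\log d}}
\]
with an absolute constant $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
For each $d$ and $\chi$ in question, one of the two preceding proofs gives an admissible pair $(\Lambda,E)$ with $\theta(\Lambda,E)>0$. The claim follows from Proposition~\ref{pr:general}(2).
\end{proof}

\end{document}
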